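\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\title[Bounded orbits of order preserving subhomogeneous maps]
{A short proof that bounded orbits of order preserving subhomogeneous maps
on a polyhedral cone are asymptotically periodic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}

\begin{abstract}
Akian, Gaubert, Lemmens and Nussbaum proved that, under a continuous order
preserving subhomogeneous self-map of a polyhedral cone with $N$ facets, every
bounded orbit tends to a periodic orbit of length at most
\[
\beta_N=\max_{q+r+s=N}\frac{N!}{q!\,r!\,s!}.
\]
We give a short proof from first principles. A pigeonhole argument shows that
the map preserves a one-sided distance on the $\omega$-limit set, and a single
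count of permutations then yields both periodicity and the bound $\beta_N$.
The boundary of the cone needs no separate treatment, and no result on sup-norm
nonexpansive maps is used.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:1}
Let $f$ be a continuous order preserving subhomogeneous map of a polyhedral cone
$K$ into itself. Such maps are nonlinear counterparts of nonnegative matrices,
and they occur in game theory, optimal control and discrete event systems; see
\cite{Gu,LN}. Their bounded orbits are described by a theorem of Akian, Gaubert,
Lemmens and Nussbaum \cite{AGLN}: each of them tends to a periodic orbit, whose
length is at most
\begin{equation}\label{eq:beta}
\beta_N=\max_{q+r+s=N}\frac{N!}{q!\,r!\,s!}
=\frac{N!}{\lfloor\frac{N}{3}\rfloor!\,\lfloor\frac{N+1}{3}\rfloor!\,
\lfloor\frac{N+2}{3}\rfloor!}
\end{equation}
if $K$ has $N$ facets. (The second equality holds because moving a unit from one
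of $q,r,s$ to another that is smaller by at least two increases the quotient.)
The purpose of this note is to give a short and elementary proof of this theorem.

The theorem grew out of the study of nonexpansive maps. On each part of $K$, that
is, on the relative interior of each face, $f$ is nonexpansive for Thompson's
metric, and this metric embeds in a sup-norm space. Weller \cite{We} showed that
orbits which stay in a compact subset of a part have finite $\omega$-limit sets,
and bounds for the size of these sets were found by Nussbaum \cite{Nu}, Sine
\cite{Si} and others. Lemmens and Scheutzow \cite{LS} proved that a finite
antichain in $\R^n$ has at most $\binom{n}{\lfloor n/2\rfloor}$ points if it
carries a transitive commutative group of maps preserving $\max_i(x_i-y_i)$.
The proof in \cite{AGLN} quotes this result, the finiteness theorem of
\cite{Nu}, and the theorem of Freudenthal and Hurewicz \cite{FH} on surjective
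nonexpansive maps. To apply them it studies the map induced by $f$ on the parts,
and confines first the orbit and then its limit set to a single part by passing
to an iterate. The period is estimated separately, as a product of two binomial
coefficients. A textbook account of this theory is in
\cite[Chapters 4 and 8]{LN}. Lemmens and Sparrow \cite{LSp} later showed that the
period $\beta_N$ does occur on $\R^N_+$.

The proof below requires none of the three quoted theorems and no reduction to
parts. It rests on two observations. First, comparing a backward orbit in the
limit set with the given forward orbit shows in a few lines that $f$ preserves a
one-sided, possibly infinite, distance on the whole limit set. Second, one need
not know that an orbit is finite, or lies in one part, in order to count its
points. We label finitely many points of the orbit by pairs of sets
$T\subset S\subset\{1,\ldots,N\}$, in such a way that an ordering of
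$\{1,\ldots,N\}$ has both sets as initial segments for at most one of the points.
This gives finiteness and the trinomial coefficient \eqref{eq:beta} at once.

Several ingredients are adapted from earlier work. The most important is the idea
of Lemmens and Scheutzow \cite{LS} to separate points by the coordinates in which
distances are attained, using chains that cannot be prolonged and the
commutativity of the group; it underlies Step 2 in Section \ref{sec:4}. Step 3 is
Lubell's proof \cite{Lu} of Sperner's theorem, carried out for pairs of sets
(compare \cite{Me}); in \cite{AGLN} that method is applied to the sets $S$ alone.
Lemma \ref{lem:pigeon} is an approximate form of Dickson's lemma \cite{Di}, Lemma
\ref{lem:iso} is a one-sided relative of the theorem in \cite{FH}, and the passage
from periodic limit points to convergence follows \cite[Lemma 6.5]{AGLN}.

The note is arranged as follows. Section \ref{sec:2} contains the statements and
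Section \ref{sec:3} the notation and the pigeonhole lemma. The count is made in
Section \ref{sec:4}, and Section \ref{sec:5} completes the proof. Section
\ref{sec:6}, which is independent of the rest, verifies that the bound is attained.

\section{Statement of the results}\label{sec:2}
By a \emph{polyhedral cone} in a finite dimensional real vector space we mean an
intersection $K$ of finitely many closed linear half spaces with
$K\cap(-K)=\{0\}$. Its \emph{facets} are its faces of dimension $\dim K-1$. We
write $u\le v$ if $v-u\in K$. A map $f\colon K\to K$ is \emph{order preserving}
if $u\le v$ implies $f(u)\le f(v)$. It is \emph{subhomogeneous} if
$tf(u)\le f(tu)$ whenever $u\in K$ and $0<t<1$, and \emph{homogeneous} if
$tf(u)=f(tu)$ whenever $u\in K$ and $t\ge0$. The \emph{period} of a periodic
point $\xi$ is the least $p\ge1$ with $f^p(\xi)=\xi$.

\begin{theorem}[{\cite[Theorem 2.1]{AGLN}}]\label{thm:main}
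Suppose that $K$ is a polyhedral cone with $N$ facets and that $f\colon K\to K$
is continuous, order preserving and subhomogeneous. For every $x\in K$ whose
orbit is bounded, $f$ has a periodic point $\xi$, of period $p\le\beta_N$, such
that $f^{kp}(x)\to\xi$ as $k\to\infty$.
\end{theorem}

Taking $x$ periodic, we see that no periodic point has period greater than
$\beta_N$. For completeness we also prove the following converse.

\begin{theorem}[\cite{LSp}]\label{thm:sharp}
If $1\le m\le N$, $1\le q\le\binom Nm$ and
$1\le r\le\binom m{\lfloor m/2\rfloor}$, then some continuous order preserving
homogeneous map $f\colon\R^N_+\to\R^N_+$ has a periodic point of period $qr$.
\end{theorem}

With $m=N-\lfloor N/3\rfloor$ and $q,r$ as large as allowed, $qr=\beta_N$.
Replacing $r$ by $r/\gcd(q,r)$ gives the periods $\operatorname{lcm}(q,r)$ of
\cite[Theorem 2.2]{AGLN}.

\section{Preliminaries}\label{sec:3}

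\subsection{Coordinates}
A polyhedral cone with $N$ facets can be written as
$K=\{u\in\operatorname{span}K\colon\psi_i(u)\ge0\text{ for }1\le i\le N\}$, with
one linear functional $\psi_i$ for each facet \cite[Section 8.4]{Sch}. The map
$(\psi_1,\ldots,\psi_N)$ is injective on $\operatorname{span}K$, as its kernel
lies in $K\cap(-K)$. We may therefore assume that $K=V\cap\R^N_+$ for a subspace
$V$ of $\R^N$, and then $\le$ is the coordinatewise order. We use subscripts for
coordinates and superscripts for the terms of a sequence of vectors, and we put
$\supp u=\{i\colon u_i>0\}$.

\subsection{A one-sided distance}
For $u,v\in\R^N_+$ let
\[
D(u,v)=\inf\{\lambda\ge1\colon u\le\lambda v\}\in[1,\infty].
\]
(On the interior of the cone, $\log D$ is a truncated Funk metric; compare
\cite{GV}.) This number is finite exactly when $\supp u\subset\supp v$, and it is
then the largest of $1$ and the ratios $u_i/v_i$ with $i\in\supp v$. Clearly
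$D(u,v)=1$ if and only if $u\le v$, and $D(u,w)\le D(u,v)D(v,w)$.

Let $f\colon K\to K$ be order preserving and subhomogeneous, and let $u,v\in K$
and $\lambda\ge1$. If $u\le\lambda v$, then
$\lambda^{-1}f(u)\le f(\lambda^{-1}u)\le f(v)$. By induction,
\begin{equation}\label{eq:mono}
u\le\lambda v\quad\Longrightarrow\quad f^n(u)\le\lambda f^n(v)
\quad\text{for all }n\ge0.
\end{equation}
In particular, $f$ does not increase $D$.

\subsection{A pigeonhole lemma}
\begin{lemma}\label{lem:pigeon}
If $(u^k)_{k\ge0}$ is a bounded sequence in $\R^d_+$ and $\lambda>1$, then
$u^l\le\lambda u^k$ for some $k<l$.
\end{lemma}
\begin{proof}
Pass to a subsequence along which every coordinate is monotone. Each coordinate
is then nonincreasing or has a positive finite limit, so any two consecutive
terms far enough along the subsequence will do.
\end{proof}

\section{Counting the points of an orbit}\label{sec:4}
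The following statement involves no map. It will be applied to two-sided orbits
in an $\omega$-limit set.

\begin{theorem}\label{thm:count}
Let $(y^k)_{k\in\Z}$ be a bounded sequence in $\R^N_+$ such that $D(y^a,y^b)$
depends only on $a-b$. Then the sequence takes at most $\beta_N$ distinct values.
\end{theorem}

\begin{proof}
Write $D(y^a,y^b)=\mu(a-b)$, so that $\mu(0)=1$ and
$\mu(m+n)\le\mu(m)\mu(n)$. The finite values of $\mu$ are bounded, because each
of them is $1$ or a ratio $y^n_i/y^0_i$ with $i\in\supp y^0$.

\smallskip
\emph{Step 1: symmetry.} Suppose that $\mu(n)<\infty$, and let $\lambda>1$. Lemma
\ref{lem:pigeon}, applied to $(y^{-kn})_{k\ge0}$, gives $j\ge1$ with
$\mu(-jn)\le\lambda$. Since $-n=-jn+(j-1)n$, we get
$\mu(-n)\le\lambda\mu(n)^{j-1}$. Hence
\begin{equation}\label{eq:sym}
\mu(n)<\infty\ \Longrightarrow\ \mu(-n)<\infty,
\qquad\text{and}\qquad
\mu(n)=1\ \Longrightarrow\ \mu(-n)=1.
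\end{equation}

\smallskip
\emph{Step 2: labels.} Let $A\subset\Z$ be a finite set such that the points
$y^a$, $a\in A$, are distinct. We have to show that $|A|\le\beta_N$. By
\eqref{eq:sym}, $\mu>1$ on the finite set
$\Delta=\{a-b\colon a,b\in A,\ a\ne b\}$. For $a\in A$ put
\[
S_a=\supp y^a,\qquad
T_a=\{i\in S_a\colon y^c_i=\mu(c-a)\,y^a_i\text{ for some }c\in A\setminus\{a\}\}.
\]
We claim that, for distinct $a,b\in A$,
\begin{equation}\label{eq:claim}
S_a\subset S_b\quad\Longrightarrow\quad S_a=S_b\ \text{ and }\ T_b\not\subset T_a.
\end{equation}

Indeed, let $S_a\subset S_b$. Then $\mu(a-b)<\infty$, and $S_a=S_b$ by
\eqref{eq:sym}. Call a list $n_1,\ldots,n_r$ of elements of $\Delta$, with
repetitions allowed, \emph{tight} if
\[
\mu(n_1+\cdots+n_r)=\mu(n_1)\cdots\mu(n_r)<\infty.
\]
The product is at least $(\min_\Delta\mu)^r$ and the finite values of $\mu$ are
bounded, so tight lists have bounded length. The one-term list $a-b$ is tight.
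Choose a longest tight list with $n_1=a-b$, and let $n$ be its sum. As
$D(y^a,y^{a-n})=\mu(n)$ is finite and exceeds $1$, there is a coordinate $i$ with
\[
y^a_i=\mu(n)\,y^{a-n}_i>0.
\]
Since $b-(a-n)=n_2+\cdots+n_r$, we have
\[
y^a_i\le\mu(n_1)\,y^b_i\le\mu(n_1)\mu(n_2)\cdots\mu(n_r)\,y^{a-n}_i=y^a_i.
\]
Thus $y^a_i=\mu(a-b)\,y^b_i$, and so $i\in T_b$. If also $i\in T_a$, then for
some $c\in A\setminus\{a\}$,
\[
y^c_i=\mu(c-a)\,y^a_i=\mu(c-a)\mu(n)\,y^{a-n}_i.
\]
It follows that $\mu(c-a)$ is finite and that $\mu(n+c-a)\ge\mu(n)\mu(c-a)$. The
reverse inequality always holds, so $n_1,\ldots,n_r,c-a$ is a longer tight list.
This contradiction shows that $i\notin T_a$ and proves \eqref{eq:claim}.

\smallskip
\emph{Step 3: the count.} Say that a linear ordering of $\{1,\ldots,N\}$
\emph{fits} $a\in A$ if both $T_a$ and $S_a$ are initial segments of it. The
number of orderings that fit $a$ is
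\[
|T_a|!\,\bigl(|S_a|-|T_a|\bigr)!\,\bigl(N-|S_a|\bigr)!\ \ge\ N!/\beta_N .
\]
Suppose that one ordering fits two distinct elements $a,b$ of $A$. Then one of
$S_a,S_b$ contains the other, so they are equal by \eqref{eq:claim}. Now
\eqref{eq:claim} applies to both $(a,b)$ and $(b,a)$, and says that neither of
$T_a,T_b$ contains the other. This is impossible for initial segments of the same
ordering. Therefore $|A|\cdot N!/\beta_N\le N!$.
\end{proof}

\section{Convergence of bounded orbits}\label{sec:5}
Let $K$, $f$ and $x$ be as in Theorem \ref{thm:main}. Put $x^k=f^k(x)$, and let
$\Omega\subset K$ be the $\omega$-limit set of $x$, that is, the set of limit
points of $(x^k)_k$. It is bounded, and $f(\Omega)\subset\Omega$ by continuity.
If $x^{k_j}\to y$ with $k_j\to\infty$, then $f$ maps any limit point of
$(x^{k_j-1})_j$ to $y$. Hence every $y\in\Omega$ has a \emph{two-sided orbit} in
$\Omega$: a sequence $(y^k)_{k\in\Z}$ in $\Omega$ with $y^0=y$ and
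$f(y^k)=y^{k+1}$ for all $k$.

\begin{lemma}\label{lem:iso}
For all $y,z\in\Omega$ we have $D(f(y),f(z))=D(y,z)$.
\end{lemma}
\begin{proof}
Let $(y^k)_k$ be a two-sided orbit of $y$ in $\Omega$, and let $\lambda>1$.
Lemma \ref{lem:pigeon}, applied to the pairs $(y^{-k},x^k)\in\R^{2N}_+$, gives
$0\le k<l$ with
\[
y^{-l}\le\lambda y^{-k}\qquad\text{and}\qquad x^l\le\lambda x^k.
\]
Put $n=l-k\ge1$. By \eqref{eq:mono}, applying $f^l$ to the first inequality
gives $y\le\lambda f^n(y)$. Likewise the second gives $f^n(x^j)\le\lambda x^j$
for all $j\ge k$, and hence $f^n(z)\le\lambda z$ by continuity. Therefore
\[
D(y,z)\le\lambda^2D(f^n(y),f^n(z))\le\lambda^2D(f(y),f(z))\le\lambda^2D(y,z).
\]
Now let $\lambda$ tend to $1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $y\in\Omega$, and take a two-sided orbit $(y^k)_k$ of $y$ in $\Omega$. By
Lemma \ref{lem:iso}, $D(y^a,y^b)$ depends only on $a-b$. By Theorem
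\ref{thm:count}, two of the points $y^0,\ldots,y^{\beta_N}$ coincide, say $y^a=y^b$
with $a<b$. Then $D(y^{b-a},y^0)=D(y^0,y^{b-a})=1$, so that $f^{b-a}(y)=y$. Thus
every point of $\Omega$ is periodic, with period at most $\beta_N$.

Put $L=\beta_N!$ and $g=f^L$, so that $g$ fixes every point of $\Omega$. Let
$\xi,\eta\in\Omega$ be limit points of $(g^k(x))_k$, and let $\lambda>1$. If
$g^k(x)$ is close enough to $\xi$, then $\xi\le\lambda g^k(x)$, as one sees
coordinate by coordinate. By \eqref{eq:mono}, $\xi\le\lambda g^j(x)$ for all
$j\ge k$, and so $\xi\le\lambda\eta$. Letting $\lambda$ tend to $1$ we get
$\xi\le\eta$, and $\xi=\eta$ by symmetry. The bounded sequence $(g^k(x))_k$
therefore converges to a point $\xi\in\Omega$.

The period $p$ of $\xi$ is at most $\beta_N$ and so divides $L$. For each
$0\le j<L/p$, continuity gives $f^{kL+jp}(x)\to f^{jp}(\xi)=\xi$ as $k\to\infty$.
Hence $f^{kp}(x)\to\xi$.
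\end{proof}

\section{Attaining the bound}\label{sec:6}
The map below is of min-max type, like the examples of Gunawardena and Sparrow
(see \cite{Gu}) and those of \cite[Section 7]{AGLN}.

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
Choose $q$ distinct $m$-element subsets $S$ of $\{1,\ldots,N\}$, and in each of
them $r$ distinct subsets $T$ with $\lfloor m/2\rfloor$ elements. Enumerate the
resulting pairs as $(S_k,T_k)$, $k\in\Z/qr\Z$, so that $S_k=S_l$ exactly when
$k\equiv l\pmod q$. Let $y^k$ be the vector that equals $2$ on $T_k$, $1$ on
$S_k\setminus T_k$, and $0$ elsewhere. These $qr$ vectors are distinct. Define
\[
c_k(u)=\min_{i\in S_k}\frac{u_i}{y^k_i}
\qquad\text{and}\qquad
f(u)=\max_k\,c_k(u)\,y^{k+1}\qquad\text{for }u\in\R^N_+,
\]
where the maximum is taken coordinatewise. The map $f$ is continuous, order
preserving and homogeneous. The number $c_k(y^l)$ is $1$ if $k=l$, it is $1/2$ if
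$k\ne l$ and $k\equiv l\pmod q$, and it is $0$ otherwise. In particular
$c_k(y^l)=c_{k+1}(y^{l+1})$. Since $c_k(u)y^k\le u$ for all $u$, with equality
for $u=y^k$, we obtain
\[
f(y^l)=\max_k\,c_{k+1}(y^{l+1})\,y^{k+1}=y^{l+1}.
\]
So $y^0$ has period $qr$.
\end{proof}

We end with a remark on orbits in a single part. If all the points $y^k$ in
Theorem \ref{thm:count} have the same support $S$, with $|S|=m$, one can count
orderings of $S$ in Step 3, and the bound becomes $\binom m{\lfloor m/2\rfloor}$.
This recovers the estimates of \cite{LS} and \cite[Section 4]{AGLN} for periodic
orbits that lie in one part of the cone.

\begin{thebibliography}{99}
\bibitem{AGLN} M. Akian, S. Gaubert, B. Lemmens and R. Nussbaum, Iteration of
order preserving subhomogeneous maps on a cone, \emph{Math. Proc. Cambridge
Philos. Soc.} \textbf{140} (2006), 157--176; arXiv:math/0410084.

\bibitem{Di} L.\,E. Dickson, Finiteness of the odd perfect and primitive abundant
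numbers with $n$ distinct prime factors, \emph{Amer. J. Math.} \textbf{35}
(1913), 413--422.

\bibitem{FH} H. Freudenthal and W. Hurewicz, Dehnungen, Verk\"urzungen,
Isometrien, \emph{Fund. Math.} \textbf{26} (1936), 120--122.

\bibitem{GV} S. Gaubert and G. Vigeral, A maximin characterisation of the escape
rate of non-expansive mappings in metrically convex spaces, \emph{Math. Proc.
Cambridge Philos. Soc.} \textbf{152} (2012), 341--363.

\bibitem{Gu} J. Gunawardena, From max-plus algebra to nonexpansive mappings: a
nonlinear theory for discrete event systems, \emph{Theoret. Comput. Sci.}
\textbf{293} (2003), 141--167.

\bibitem{LN} B. Lemmens and R. Nussbaum, \emph{Nonlinear Perron--Frobenius
Theory}, Cambridge Tracts in Mathematics 189, Cambridge University Press, 2012.

\bibitem{LS} B. Lemmens and M. Scheutzow, On the dynamics of sup-norm
non-expansive maps, \emph{Ergodic Theory Dynam. Systems} \textbf{25} (2005),
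861--871.

\bibitem{LSp} B. Lemmens and C. Sparrow, A note on periodic points of order
preserving subhomogeneous maps, \emph{Proc. Amer. Math. Soc.} \textbf{134}
(2006), 1513--1517.

\bibitem{Lu} D. Lubell, A short proof of Sperner's lemma, \emph{J. Combinatorial
Theory} \textbf{1} (1966), 299.

\bibitem{Me} L.\,D. Meshalkin, Generalization of Sperner's theorem on the number
of subsets of a finite set, \emph{Theory Probab. Appl.} \textbf{8} (1963),
203--204.

\bibitem{Nu} R.\,D. Nussbaum, Omega limit sets of nonexpansive maps: finiteness
and cardinality estimates, \emph{Differential Integral Equations} \textbf{3}
(1990), 523--540.

\bibitem{Sch} A. Schrijver, \emph{Theory of Linear and Integer Programming},
Wiley, Chichester, 1986.

\bibitem{Si} R. Sine, A nonlinear Perron--Frobenius theorem, \emph{Proc. Amer.
Math. Soc.} \textbf{109} (1990), 331--336.

\bibitem{We} D. Weller, \emph{Hilbert's metric, part metric and selfmappings of a
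cone}, Ph.D. thesis, Universit\"at Bremen, 1987.
\end{thebibliography}

\end{document}
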